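\documentclass[journal,letterpaper,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\title{The Capacity of the Noisy Rearrangement Channel and\\ the Torn Paper Channel with Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the noisy rearrangement channel, each strand of an unordered pool yields several pieces through an arbitrary noisy channel. The pieces of all strands are then lost, joined, tagged, and ordered according to an arbitrary joint distribution that does not depend on their contents. We determine the capacity of every such channel with strands of logarithmic length and boundedly many pieces per strand, and show that independent and identically distributed strands achieve it. Our results also determine the capacity of DNA storage and of the torn paper channel under insertions and deletions, which answers a question of Liu and Raviv. Finally, we solve a channel in which strands are joined in random pairs, and find that uniformly distributed strands can be suboptimal even though the noise is binary symmetric.
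\end{abstract}

\section{Introduction}
Suppose that a message is written on many short strips of paper. An unreliable machine copies the strips, the copies are torn, some scraps are lost, and others are glued to scraps of unrelated strips. The receiver is handed the resulting heap. This is a fair picture of DNA storage. The strands in a pool have no order, and they suffer insertions, deletions, and substitutions~\cite{hmg}. An error made during synthesis is inherited by every later copy. Pieces of different strands can end up in one read, by accident during amplification~\cite{chimera} or by design before nanopore sequencing~\cite{lopez}. The basic question is how much information survives.

The answer is known in special cases. Shomorony and Heckel~\cite{sh19,sh21} introduced the noisy shuffling channel, in which each strand is read once through a binary symmetric channel (BSC), and found its capacity at low noise. Shomorony and Vahid~\cite{sv} found the capacity of the noiseless torn paper channel. Ravi, Vahid, and Shomorony~\cite{rvs} added lost fragments and BSC noise, and conjectured the capacity in the noisy case. Liu and Raviv~\cite{lr} recently proved this conjecture and settled the noisy shuffling channel for all parameters. They asked for extensions to insertions and deletions, to fragments that are both lost and corrupted, and to repeated reads, and they suggested a study of other channels with unordered noisy outputs.

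For repeated reads, Lenz et al.~\cite{lenz} and Weinberger and Merhav~\cite{wm} obtained the capacity when the noise is memoryless and the strands are long enough for the noise level. Goyal et al.~\cite{goyal} did the same for binary symmetric errors that are correlated through synthesis. To our knowledge, no capacity theorem for these channels covers insertions and deletions, a problem raised already in~\cite{sh21}. Nor does any allow pieces of different strands to be joined. Joining changes the problem, because a piece that cannot itself be traced to its strand can still help to sort the pieces attached to it.

In this paper, we allow arbitrary noise on each strand together with an arbitrary distribution for the arrangement of the pieces. The capacity has a simple interpretation. An \emph{explanation} of the output is a list of true statements of the form ``these pieces share a strand.'' The information received is the log-likelihood of the best explanation when the codeword is known, minus that of the best explanation when it is not. The formula involves an optimization over the distribution of one strand. For insertions and deletions we evaluate it as a limit with an explicit error bound, as in Dobrushin's theorem~\cite{dob}.

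The main difficulty is to show that the output has no less entropy than the best explanation suggests, when nothing is known about the arrangement law. Proposition~\ref{prop:entropy} proves this for a hidden clustering with an arbitrary prior. Uniform priors have been studied in database alignment~\cite{cmk} and in planted matching with several views~\cite{wh}. Our proof first reveals the coincidences that the output makes likely, in the spirit of proofs of the spread lemma~\cite{alwz,mnsz}. It then applies the chain rule in a random order, as in~\cite{rad}. To handle arbitrary codes we condition on a small sample of strands. This builds on the sparse mixtures of~\cite{lr}, the pinning lemma~\cite{mont,rt}, and an exchangeability identity known from contrastive estimation~\cite{poole}.

Section~\ref{sec:model} defines the channel and states the results. Section~\ref{sec:capacity} proves the general capacity theorem assuming Proposition~\ref{prop:entropy}, and Section~\ref{sec:entropy} proves that proposition. Section~\ref{sec:appl} evaluates the formula for insertions, deletions, and joined strands. Section~\ref{sec:disc} lists open problems.

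\section{Model and Main Results}\label{sec:model}
We first define the channel and the quantity that governs it. We then state the general theorem and its consequences. Logarithms are base two, $[n]=\{1,\ldots,n\}$, $u^+=\max\{u,0\}$, $\log^+u=(\log u)^+$, and $u\wedge v=\min\{u,v\}$. We write $\cP\vdash S$ if $\cP$ is a partition of $S$, and $\cP\preceq\Pi$ if $\cP$ refines $\Pi$.

\subsection{The noisy rearrangement channel}
A codeword is a tuple $\bX$ of $M$ \emph{strands} from a finite set $\cX$. Let $W$ be any channel from $\cX$ to $\cV^d$, where $\cV$ is a finite set.

\begin{definition}\label{def:nrc}
A \emph{layout} is a random triple $(N,\pi,Z)$, where $\pi:[N]\to[M]\times[d]$ is injective and $Z$ is discrete side information. Its distribution is arbitrary. The \emph{noisy rearrangement channel} (NRC) acts in three steps, with independent randomness.
\begin{enumerate}
\item The strands are put in a uniformly random order $\tilde X_1,\ldots,\tilde X_M$.
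\item Each $\tilde X_i$ passes independently through $W$, which returns \emph{pieces} $V_{i,1},\ldots,V_{i,d}$. We call $s$ the \emph{slot} of $V_{i,s}$.
\item A layout is drawn. The decoder receives $Z$ and $\bY=(Y_1,\ldots,Y_N)$, where $Y_j=V_{\pi(j)}$.
\end{enumerate}
\end{definition}

\begin{remark}
A piece may be a whole read, a segment of a read, or a blank. Thus $W$ can model any errors, breaks, and losses within a strand, with any correlation among its reads. The layout models everything that couples different strands. Examples are dependent sampling, reads assembled from pieces of several strands and then copied, barcodes, and partial knowledge of which reads belong together. The noisy shuffling channel is the case in which $d=1$, $W$ is a product of BSCs, and every piece is received.
\end{remark}

\begin{assumption}\label{as}
The number $d$ is fixed, and $|\cX|,|\cV|\le M^A$ for a constant $A$. Everything else may depend on $M$.
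\end{assumption}

For strands and pieces that are strings, the size condition says that their lengths are $O(\log M)$. A code has $m$ equally likely messages and average error probability $P_e$. For strands of length $L=\Theta(\log M)$, its rate is $(\log m)/(ML)$. The capacity $C$ is the supremum of the lower limits of the rates of code sequences with $P_e\to0$.

Let $\Pi$ be the partition of $[N]$ into \emph{cells} of pieces that come from one strand. Let $\bar Z$ consist of $Z$, $N$, and the slots of the $N$ received pieces. For a partition $\cP$ of $[N]$, put
\[
\nu(\cP)=\Pr(\cP\preceq\Pi\mid\bar Z).
\]
Suppose that the pieces in $B\subseteq[N]$ have distinct slots, and let $q$ be a distribution on $\cV^d$. We write $q(Y_B)$ for the probability under $q$ that these slots hold the values $(Y_j)_{j\in B}$. If $B$ lies in one cell, then $X_B$ denotes its strand, and $W(Y_B\mid X_B)$ is defined in the same way.

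\begin{definition}\label{def:gamma}
For a distribution $q$ on $\cV^d$, let
\begin{align*}
\Lambda(q)&=\max_{\cP\preceq\Pi}\ \log\Big[\nu(\cP)\prod_{B\in\cP}q(Y_B)\Big],\\
\Lambda'(q)&=\max_{\cP\preceq\Pi}\ \log\Big[\nu(\cP)\prod_{B\in\cP}\max\Big\{q(Y_B),\frac{W(Y_B\mid X_B)}{M}\Big\}\Big].
\end{align*}
For a distribution $P$ on $\cX$, let $p=PW$ be the resulting distribution on $\cV^d$. When the strands are drawn independently from $P$, define the random variable
\[
\Gamma_P=\Lambda'(p)-\Lambda(p).
\]
\end{definition}

In $\Lambda$, an explanation pays for the coincidences that it asserts, and then describes each block separately. In $\Lambda'$, a block may instead pay $\log M$ bits to name its strand.

\subsection{Main capacity results}
\begin{theorem}\label{thm:main}
For every $\delta>0$ there is $M_0=M_0(d,A,\delta)$ such that the following hold for every NRC with $M\ge M_0$ that satisfies Assumption~\ref{as}.
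\begin{enumerate}
\item[(a)] For every $P$ and $m$, there is a code with $m$ messages and
\[P_e\le\Pr(\Gamma_P\le\log m+\delta M\log M)+\delta.\]
\item[(b)] For every code with $m$ messages, there is a $P$ such that
\[P_e\ge\Pr(\Gamma_P\le\log m-\delta M\log M)-\delta.\]
\item[(c)] The supremum of $I(\bX;\bY,Z)$ over all distributions on $\cX^M$ differs from $\sup_P\bE[\Gamma_P]$ by at most $\delta M\log M$.
\end{enumerate}
\end{theorem}

Letting $\delta$ tend to zero slowly gives the capacity, with no ergodicity assumption on the layout.

\begin{corollary}\label{cor:cap}
The capacity of a sequence of NRCs satisfying Assumption~\ref{as} is the supremum of the numbers $R$ for which some sequence $(P_M)$ satisfies $\Pr(\Gamma_{P_M}\le RML)\to0$.
\end{corollary}

When all $dM$ pieces are simply shuffled, the formula involves only one strand. For $X\sim P$ and $V\sim W(\cdot\mid X)$, put
\begin{equation}\label{eq:gamma}
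\gamma_P=\max_{\cP\vdash[d]}\sum_{B\in\cP}\log\max\{Mp(V_B),W(V_B\mid X)\}-\max_{\cP\vdash[d]}\sum_{B\in\cP}\log\big(Mp(V_B)\big).
\end{equation}

\begin{corollary}\label{cor:indep}
Under Assumption~\ref{as}, suppose that the decoder receives the multiset of all pieces. For every fixed $\epsilon\in(0,1)$, the largest code with $P_e\le\epsilon$ has
$\log m=M\sup_P\bE[\gamma_P]+o(M\log M)$.
The maximal mutual information has the same expansion.
\end{corollary}

We next specialize to synchronization errors. In an \emph{edit channel}, a strand in $\Sigma^L$ is assigned a state $\omega$ from a countable set, with probability $w_\omega$, independently of its contents and of other strands. The state specifies a number $D_\omega$ of reads, and a channel from $\Sigma$ to $D_\omega$-tuples of strings of length at most $\tau$. Here $\Sigma$, the output alphabet, and $\tau$ are finite and fixed. The symbols pass independently through this channel, and the $s$th read is the concatenation of the $s$th strings. This covers insertions, deletions, and substitutions at every stage of synthesis, amplification, and sequencing.

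For a distribution $Q$ on $\Sigma^k$, let $H_{\omega,Q}$ denote entropy for a strand $X\sim Q$ of length $k$ in state $\omega$, with reads $V_1,\ldots,V_{D_\omega}$. Let $\epsilon_k=\log(k\tau+1)/k$. If all output strings have length exactly one, take $\epsilon_k=0$ instead.

\begin{theorem}\label{thm:edit}
Suppose that $M$ strands pass through an edit channel with $\bE[D_\omega]<\infty$, that the decoder receives the multiset of reads, and that $\log M/L\to\alpha\in(0,\infty)$. Define
\[
C_k=\max_Q\sum_\omega w_\omega\max_{S\subseteq[D_\omega]}\ \min_{\cP\vdash S}
\Big\{\frac1k\Big[\sum_{B\in\cP}H_{\omega,Q}(V_B)-H_{\omega,Q}(V_S\mid X)\Big]-\alpha|\cP|\Big\},
\]
where $S=\emptyset$ contributes zero. Then $|C-C_k|\le\epsilon_k\bE[D_\omega]$ for every $k$. In particular, $C=\lim_kC_k$.
\end{theorem}

\begin{remark}
For substitution errors, $C=C_1$. If the errors at every stage are binary symmetric, then the uniform $Q$ maximizes every $H(V_B)$, and $H(V_S\mid X)$ does not depend on $Q$. This gives the capacity of the channel of~\cite{goyal} for all parameters. If the reads are conditionally independent given the strand, the partition into singletons shows that $C=0$ whenever the capacity of one read is at most $\alpha$. Hence the lower bound of~\cite{wm}, which is stated for all parameters and can be positive in this regime, requires a restriction on the noise.
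\end{remark}

The torn paper channel cuts one codeword in $\Sigma^n$ into consecutive fragments. Their lengths are independent copies of a positive integer random variable $F_n$, and the last fragment is truncated at the end of the codeword. A fragment of length $l$ survives with probability $\sigma_n(l)$, independently of the others. Each survivor passes through an edit channel with one state and one read, and the decoder receives the multiset of results. Rates are measured per codeword symbol. Let
\[
\kappa=\inf_k\frac1k\max_QI(X;V_1)=\lim_k\frac1k\max_QI(X;V_1),\qquad X\sim Q\text{ on }\Sigma^k,
\]
be the capacity of the edit channel without tearing~\cite{dob}. The infimum equals the limit by subadditivity.

\begin{theorem}\label{thm:tpc}
If $\bE[F_n]=\Theta(\log n)$ and $\bE[F_n^2]=O(\log^2n)$, then the capacity of this channel is $\liminf_n r_n$, where
\[
r_n=\frac{\bE\big[\sigma_n(F_n)(\kappa F_n-\log n)^+\big]}{\bE[F_n]}.
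\]
\end{theorem}

Our last result concerns joined strands. In the \emph{ligation channel}, $M$ binary strands of length $L$ are concatenated in uniformly random pairs. Each pair is read twice through a BSC with crossover probability $\rho\in(0,1/2)$, and the $M$ reads are shuffled. With $h_2$ the binary entropy function, let
\[
c_1=1-h_2(\rho),\qquad c_2=1+h_2\big(2\rho(1-\rho)\big)-2h_2(\rho)
\]
be the capacities of one and of two looks at a bit.

\begin{theorem}\label{thm:lig}
Let $\log M/L\to\alpha\in(0,\infty)$, and put $g_j=\min\{j(c_2-\alpha),\,(j+2)c_1-(j+1)\alpha\}^+$. The capacity of the ligation channel is
\[
C=\max_{0\le\lambda\le1}\Big[\lambda(1-\lambda)g_1+\frac{\lambda^2}{2}g_2\Big].
\]
\end{theorem}

In the optimal distribution, a fraction $\lambda$ of the strands is uniform. The others come from a code that can be decoded from one read, and they serve only as barcodes. For $\rho=0.2$ and $\alpha=0.38$ we have $g_2=0$ and $g_1\approx0.074$. Uniform strands ($\lambda=1$) then give zero, while $C=g_1/4\approx0.0186$. Without ligation the capacity would be zero, since $c_1<\alpha$.

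\section{Capacity of the noisy rearrangement channel}\label{sec:capacity}
For random variables $\Phi$ and $\Psi$, write $\Phi\lesssim\Psi$ if $\bE[(\Phi-\Psi)^+]=o(M\log M)$, at a rate that depends only on $d$ and $A$. This relation is transitive. We often use the following consequence of the inequalities of Jensen and Markov:
\begin{equation}\label{eq:com}
T\ge0,\ \ \bE[T]\le c\quad\Longrightarrow\quad \bE[\log^+T]\le\log(1+c),\quad\Pr(T>2^t)\le c\,2^{-t}.
\end{equation}
It applies with $c=1$ to $T=\mu'(Y)/\mu(Y)$ whenever $Y$ has distribution $\mu$ and $\mu'$ has total mass at most one.

The proof of Theorem~\ref{thm:main} rests on the next proposition, which does not involve a code.

\begin{proposition}\label{prop:entropy}
Fix $N\le dM$ and assign a slot to each $j\in[N]$. Let $\Pi$ be a random partition of $[N]$ into at most $M$ cells, each with distinct slots, and let $\nu(\cP)=\Pr(\cP\preceq\Pi)$. Let $q$ be a distribution on $\cV^d$, and let $\bY\in\cV^N$ be such that, conditionally on $\Pi$,
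\begin{enumerate}
\item[(i)] for every cell $C$, the tuple $Y_C$ has the corresponding marginal distribution of $q$;
\item[(ii)] $\Pr(\by\mid\Pi)\le e^M\prod_{C\in\Pi}q(y_C)$ for every $\by$.
\end{enumerate}
Then $\log\Pr(\bY)\lesssim\Lambda(q)$.
\end{proposition}

We assume the proposition in this section, and we first give $\bar Z$ to the decoder. The information density is then
\[
\imath=\log\Pr(\bY\mid\bX,\bar Z)-\log\Pr(\bY\mid\bar Z).
\]
Lemma~\ref{lem:explain} is the easy counterpart of Proposition~\ref{prop:entropy}. Lemma~\ref{lem:lower} bounds $\imath$ from below for independent strands. Lemmas~\ref{lem:upper} and~\ref{lem:decouple} bound it from above for every input.

\begin{lemma}\label{lem:explain}
Let $(q_\theta)_{\theta\in\Theta}$ be distributions on $\cV^d$, with $\log|\Theta|=O(M)$. For every input distribution,
$\max_\theta\Lambda(q_\theta)\lesssim\log\Pr(\bY\mid\bar Z)$.
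If $q_{\bX}$ is a distribution on $\cV^d$ that depends on $\bX$, then $\Lambda(q_{\bX})\lesssim\log\Pr(\bY\mid\bX,\bar Z)$.
\end{lemma}
\begin{proof}
A refinement of $\Pi$ is determined by choosing, for each $j$, the least element of its block. So $\Pi$ has at most $d^N$ refinements, and $\sum_\cP\nu(\cP)\le d^N$. Therefore
\[
\mu'(\by)=\frac{1}{|\Theta|d^N}\sum_\theta\sum_{\cP:\,\nu(\cP)>0}\nu(\cP)\prod_{B\in\cP}q_\theta(y_B)
\]
has mass at most one. Also $\log\mu'(\bY)\ge\max_\theta\Lambda(q_\theta)-O(M)$, so~\eqref{eq:com} proves the first claim. The second follows by conditioning on $\bX$.
\end{proof}

Let $\hat P$ be the empirical distribution of the strands of $\bX$, and let $\hat p=\hat PW$.

\begin{lemma}\label{lem:lower}
If the strands are drawn independently from $P$, then $\Gamma_P\lesssim\imath$.
\end{lemma}
\begin{proof}
Given $\Pi$ and $\bar Z$, the cells are independent with distribution $p$. Proposition~\ref{prop:entropy} gives $\log\Pr(\bY\mid\bar Z)\lesssim\Lambda(p)$. Next, $\hat p(Y_B)\ge W(Y_B\mid X_B)/M$, so $\Lambda'(p)\le\Lambda((p+\hat p)/2)+N$. Lemma~\ref{lem:explain} gives $\Lambda'(p)\lesssim\log\Pr(\bY\mid\bX,\bar Z)$. Subtracting proves the claim.
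\end{proof}

Now let $\bX$ have any distribution. Given $\bX$, draw $T_1,T_2,\ldots$ independently from $\hat P$, independently of the channel. Put $r_0=\lceil M/\log M\rceil$. The terms
\[
I(T_{r+1};T_{r+2}\mid T_1,\ldots,T_r)=H(T_{r+1}\mid T_1,\ldots,T_r)-H(T_{r+2}\mid T_1,\ldots,T_{r+1})
\]
telescope. Hence there is an $r$ with $r_0\le r<2r_0$ such that $\theta=(T_1,\ldots,T_r)$ satisfies
\begin{equation}\label{eq:pin}
I(T_{r+1};T_{r+2}\mid\theta)\le\frac{\log|\cX|}{r_0}=o(1).
\end{equation}
Let $P_\theta$ be the distribution of $T_{r+1}$ given $\theta$, and let $p_\theta=P_\theta W$. Given $\bX$ and any fixed $i$, the strands $\tilde X_i,T_1,T_2,\ldots$ are independent with distribution $\hat P$. In particular, $\tilde X_i$ has distribution $P_\theta$ given $\theta$.

\begin{lemma}\label{lem:upper}
For every input distribution, $\imath\lesssim\Lambda'(p_\theta)-\Lambda(p_\theta)$.
\end{lemma}
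\begin{proof}
Since $\theta$ takes at most $|\cX|^r=2^{O(M)}$ values, Lemma~\ref{lem:explain} gives $\Lambda(p_\theta)\lesssim\log\Pr(\bY\mid\bar Z)$.

Condition on $\bX$, $\bar Z$, and $\Pi$. The strands behind the cells are sampled from $\bX$ without replacement, so each cell has distribution $\hat p$. Sampling without replacement has density at most $M^M/M!\le e^M$ relative to sampling with replacement; the same comparison is used in~\cite{lr}. Thus Proposition~\ref{prop:entropy} applies given $(\bX,\bar Z)$, and
\[
\log\Pr(\bY\mid\bX,\bar Z)\lesssim\Lambda(\hat p).
\]

It remains to show that $\Lambda(\hat p)\lesssim\Lambda'(p_\theta)$. Fix $i\in[M]$ and $S\subseteq[d]$, and abbreviate $V=(V_{i,s})_{s\in S}$. Define
\[
\bar p(v)=\frac{1}{r+1}\Big(W(v\mid\tilde X_i)+\sum_{k=1}^rW(v\mid T_k)\Big).
\]
Given $\bX$, the $r+1$ strands here are exchangeable, and $\bar p$ is a symmetric function of them. We may therefore replace $W(v\mid\tilde X_i)$ by $\bar p(v)$ in the middle expression below:
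\[
\bE\Big[\frac{\hat p(V)}{\bar p(V)}\Big]=\bE\sum_{v:\,\bar p(v)>0}W(v\mid\tilde X_i)\frac{\hat p(v)}{\bar p(v)}\le1.
\]
Moreover,
\[
\frac{\bar p(V)}{\max\{p_\theta(V),W(V\mid\tilde X_i)/M\}}\le\frac Mr+\frac1r\sum_{k=1}^r\frac{W(V\mid T_k)}{p_\theta(V)}.
\]
Given $\theta$, the tuple $V$ has distribution $p_\theta$, so the right side has mean at most $\log M+1$. Two applications of~\eqref{eq:com} give
\[
\bE\log^+\frac{\hat p(V)}{\max\{p_\theta(V),W(V\mid\tilde X_i)/M\}}\le1+\log(\log M+2).
\]
The difference $\Lambda(\hat p)-\Lambda'(p_\theta)$ is at most the sum of these logarithms over all $i$ and $S$. That sum has mean $O(M\log\log M)$.
\end{proof}

The bound in Lemma~\ref{lem:upper} still involves the dependent strands of the code. We now replace them by independent ones.

\begin{lemma}\label{lem:decouple}
There is a random variable $\Gamma'$ whose distribution given $\theta$ is that of $\Gamma_{P_\theta}$, and which satisfies $\Lambda'(p_\theta)-\Lambda(p_\theta)\lesssim\Gamma'$.
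\end{lemma}
\begin{proof}
Define the \emph{profile} of strand $i$ as the vector of the numbers $-\log p_\theta(V_{i,S})$ and $-\log W(V_{i,S}\mid\tilde X_i)$, for $S\subseteq[d]$. The quantity $\Lambda'(p_\theta)-\Lambda(p_\theta)$ is a function of the layout and the profiles. Changing one profile by at most $u$ in each coordinate changes this function by at most $2du$.

Fix $\epsilon>0$. Cap each coordinate at $d\log|\cV|$, and round it down to a multiple of $\epsilon\log M$. By~\eqref{eq:com}, capping changes a coordinate by at most one on average. The expected change in the function is therefore at most $2d\epsilon M\log M+O(M)$. The number of possible rounded profiles depends only on $\epsilon$, $d$, and $A$.

Fix a rounded profile $c$. Let $\phi_c$ be its frequency among the $M$ strands, and let $f(x)$ be the probability that a strand $x$ produces it; the function $f$ depends on $\theta$. Given $(\bX,\theta)$, the frequency $\phi_c$ has mean $\sum_x\hat P(x)f(x)$ and variance at most $1/M$. Given $\theta$, this mean has expectation $\sum_xP_\theta(x)f(x)$, and its variance is the covariance of $f(T_{r+1})$ and $f(T_{r+2})$. By~\eqref{eq:pin} and Pinsker's inequality, that covariance is $o(1)$ on average over $\theta$. Hence
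\[
\bE\Big|\phi_c-\sum_xP_\theta(x)f(x)\Big|=o(1).
\]
The same holds for the frequency $\phi'_c$ among $M$ strands drawn independently from $P_\theta$.

Given $\theta$, both sequences of rounded profiles are exchangeable and independent of the layout. We couple them as follows. Draw the two frequency vectors, list their entries so that the lists agree as often as possible, and apply one uniform permutation to both. The lists differ in at most $M\sum_c|\phi_c-\phi'_c|$ places, which is $o(M)$ on average, and each such place changes the function by $O(\log M)$. Complete the second list to a realization of the independent strands, use the same layout, and call the resulting value $\Gamma'$. The expected absolute difference is at most $4d\epsilon M\log M+o(M\log M)$. Letting $\epsilon$ tend to zero slowly proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use two standard bounds~\cite{vh}, valid for every $t>0$. For every input distribution there is a code with $m$ messages and $P_e\le\Pr(\imath\le\log m+t)+2^{-t}$. Conversely, every code satisfies $P_e\ge\Pr(\imath\le\log m-t)-2^{-t}$, where the input is the codeword of a uniform message. Take $t=M$.

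The slots take at most $d^{dM}$ values. By Lemma~\ref{lem:hint} in Appendix~\ref{app}, hiding them costs $O(M)$ in $\log m$ and $o(1)$ in $P_e$. The first bound, Lemma~\ref{lem:lower}, and Markov's inequality now give (a).

The second bound and Lemmas~\ref{lem:upper} and~\ref{lem:decouple} give $P_e\ge\Pr(\Gamma'\le\log m-\delta M\log M)-\delta$, even for a decoder that knows the slots. This probability is an average over $\theta$, so some $P=P_\theta$ satisfies (b).

For (c), take expectations in Lemmas~\ref{lem:lower}--\ref{lem:decouple}, and note that the slots change the mutual information by at most $dM\log d$.
\end{proof}

\section{Entropy of a hidden clustering}\label{sec:entropy}
In this section we prove Proposition~\ref{prop:entropy}. We first reveal the coincidences that $\bY$ makes likely, which is cheap. We then expose the resulting blocks in a random order. The first block exposed from each cell cannot be predicted. The key point is that a later block cannot be predicted either, because an observer cannot rule out that it is the first of its cell.

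\begin{construction}\label{con}
Fix $\epsilon\in(0,1)$ and let $K=\lceil16d\epsilon^{-2d-1}\rceil$. Let $\cP_0$ be the partition of $[N]$ into singletons. Given $\cP_0,\ldots,\cP_t$, call a pair $\{j,j'\}$ \emph{heavy} if its probability of lying in one cell, given $(\bY,\cP_0,\ldots,\cP_t)$, is at least $1/K$. Obtain $\cP_{t+1}$ from $\cP_t$ by merging blocks along every heavy pair that does lie in one cell.

The number of blocks decreases by at most $N$ in total. So there is a deterministic $t<K$ with
\begin{equation}\label{eq:stable}
\bE\big[|\cP_t|-|\cP_{t+1}|\big]\le N/K.
\end{equation}
Set $\cP=\cP_t$ and $\cH=(\cP_0,\ldots,\cP_t)$. Let $\bU=(U_1,\ldots,U_N)$ be independent uniform variables on $[0,1]$, independent of everything else, and give each block $B\in\cP$ the \emph{time} $U_{\min B}$. A block is \emph{first} if it is the earliest block in its cell. It is \emph{good} if
\[
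\Pr(B\text{ is first}\mid\bY,\cH,\bU)\ge\epsilon^d/4.
\]
\end{construction}

In each round, an index $j$ has at most $(d-1)K$ heavy partners, and at most $d-1$ of them share its cell. Also, each $\cP_t$ is one of at most $d^N$ refinements of $\Pi$. Hence
\begin{equation}\label{eq:cheap}
H(\cH\mid\bY)\le KNd\log(dK),\qquad H(\cH\mid\Pi)\le KN\log d.
\end{equation}

\begin{lemma}\label{lem:good}
The expected number of blocks that are not good is at most $3\epsilon N$.
\end{lemma}
\begin{proof}
Condition on $(\bY,\cH)$ and fix $B\in\cP$. Let $\cN$ be the random set of the other blocks in the cell of $B$, so that $|\cN|<d$. Call $\cN$ \emph{light} if each of its members has probability less than $1/K$ of belonging to $\cN$. Let $\beta_B$ be the probability that $\cN$ is not light.

If $\cN$ is not light, then $B$ is merged in the next round. By~\eqref{eq:stable}, $\bE\sum_B\beta_B\le2N/K$. Thus on average at most $4N/K\le\epsilon N$ blocks have $\beta_B>1/2$. On average at most $\epsilon N$ blocks have time greater than $1-\epsilon$.

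Suppose that $\beta_B\le1/2$, and fix a time $u\le1-\epsilon$ for $B$. Let $f$ be the probability, given all the times, that $\cN$ is light and that all of its members are later than $u$. Then $B$ is good if $f\ge\epsilon^d/4$. As a function of the other times, $f$ has mean at least $\epsilon^d/2$.

To bound its variance, let $\cN'$ be an independent copy of $\cN$. Disjoint sets of blocks have independent times, so
\[
\operatorname{Var}(f)\le\Pr(\cN\text{ is light and }\cN\cap\cN'\ne\emptyset)\le d/K.
\]
Chebyshev's inequality gives $\Pr(f<\epsilon^d/4)\le16d\epsilon^{-2d}/K\le\epsilon$. Adding the three contributions proves the lemma.
\end{proof}

Let $\mu_B$ be the distribution of $Y_B$ given $\cH$, $\bU$, and the values of all earlier blocks. Define
\[
\xi_B=\log^+\frac{\mu_B(Y_B)}{q(Y_B)}.
\]
This measures how well $B$ can be predicted, and it is a function of $(\bY,\cH,\bU)$.

\begin{lemma}\label{lem:first}
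$\bE\sum_{B\text{ first}}\xi_B\le2N+KN\log d+M\log e$.
\end{lemma}
\begin{proof}
Let $\mu'_B$ be defined like $\mu_B$, but conditioned on $\Pi$ as well. Let $q'_B$ be the distribution of $Y_B$ given the earlier blocks under the product measure $\prod_{C\in\Pi}q(y_C)$. If $B$ is first, then $q'_B=q$. Evaluating all of these at $Y_B$, we obtain
\[
\sum_{B\text{ first}}\xi_B\le\sum_{B\in\cP}\Big(\log^+\frac{\mu_B}{\mu'_B}+\log^+\frac{\mu'_B}{q'_B}\Big)
=\sum_{B\in\cP}\Big(\log^+\frac{\mu_B}{\mu'_B}+\log^+\frac{q'_B}{\mu'_B}\Big)+\log\frac{\Pr(\bY\mid\Pi,\cH)}{\prod_{C\in\Pi}q(Y_C)}.
\]
The equality uses $\log^+z=\log z+\log^+(1/z)$ and the chain rule. Given $\Pi$, $\cH$, $\bU$, and the earlier blocks, $Y_B$ has distribution $\mu'_B$. By~\eqref{eq:com}, the last sum has mean at most $2N$. By hypothesis (ii), the final term has mean at most $I(\bY;\cH\mid\Pi)+M\log e$. Now apply~\eqref{eq:cheap}.
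\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Both $\xi_B$ and the property of being good are functions of $(\bY,\cH,\bU)$. The definition of a good block and Lemma~\ref{lem:first} therefore give
\[
\bE\sum_{B\text{ good}}\xi_B\le4\epsilon^{-d}\,\bE\sum_{B\text{ first}}\xi_B=O_\epsilon(M).
\]
For the remaining blocks we use
\[
\xi_B\le\log\frac1{q(Y_B)}\le d\log|\cV|+\log^+\frac{|\cV|^{-|B|}}{q(Y_B)}.
\]
By hypothesis (i) and~\eqref{eq:com}, the sum of the last term over all subsets of all cells has mean at most $2^dM$. Lemma~\ref{lem:good} now shows that
\[
\Delta:=\bE\sum_{B\in\cP}\xi_B\le3\epsilon d^2AM\log M+O_\epsilon(M).
\]

Since $\bU$ is independent of $(\bY,\cH)$, the chain rule gives
\[
H(\bY\mid\cH)=-\bE\sum_{B\in\cP}\log\mu_B(Y_B)\ge-\bE\sum_{B\in\cP}\log q(Y_B)-\Delta.
\]
The random partition $\cP$ always refines $\Pi$, so it takes any given value $\cP'$ with probability at most $\nu(\cP')$. Hence $H(\cH)\ge H(\cP)\ge-\bE\log\nu(\cP)$. Combining these bounds with~\eqref{eq:cheap},
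\[
H(\bY)=H(\cH)+H(\bY\mid\cH)-H(\cH\mid\bY)\ge-\bE[\Lambda(q)]-3\epsilon d^2AM\log M-O_\epsilon(M).
\]
As $\epsilon$ is arbitrary, $\bE[\log\Pr(\bY)-\Lambda(q)]\le o(M\log M)$. The proof of Lemma~\ref{lem:explain} shows that the negative part of this difference has mean $O(M)$. So its positive part has mean $o(M\log M)$.
\end{proof}

\section{Capacity with insertions, deletions, and ligation}\label{sec:appl}
We now evaluate $\Gamma_P$ for the channels of Section~\ref{sec:model}.

\begin{proof}[Proof of Corollary~\ref{cor:indep}]
Receiving the multiset is equivalent to receiving the pieces in a uniformly random order. Given the slots, the layout then consists of $d$ independent uniform bijections. So $(M!)^d\nu(\cP)$ counts the assignments of the blocks of $\cP$ to strands that fill every slot exactly once. This count is at most $M^{|\cP|}$.

Let $\cP\preceq\Pi$, and let $n_S$ be the number of blocks with slot set $S$. Permuting the blocks that have equal slot sets gives $\prod_Sn_S!$ valid assignments. Since $n!\ge M^ne^{-M}$ for all $n$, we obtain $(M!)^d\nu(\cP)=M^{|\cP|}2^{O(M)}$, uniformly in $\cP$.

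Both maxima in Definition~\ref{def:gamma} now split over strands. Up to $O(M)$, the variable $\Gamma_P$ is a sum of $M$ independent copies of $\gamma_P$. From $W(V_B\mid X)\le p(V_B)/P(X)$ we get $0\le\gamma_P\le d\log(1/P(X))$, and hence
\begin{equation}\label{eq:moment}
\bE[\gamma_P^2]=O(\log^2M).
\end{equation}
Chebyshev's inequality and Theorem~\ref{thm:main} complete the proof.
\end{proof}

The next lemma converts likelihoods into entropies. Its proof, in Appendix~\ref{app}, cuts the reads into segments as in~\cite{dob}.

\begin{lemma}\label{lem:profile}
Consider an edit channel with finitely many states, and fix $k$. Let $X$ have any distribution $P$ on $\Sigma^L$, and let $Q$ be the empirical distribution of its consecutive $k$-blocks. With probability $1-o(1)$ and up to additive errors $o(1)$, both uniform in $P$ as $L\to\infty$, every $B\subseteq[D_\omega]$ satisfies
\begin{align}
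0&\le\frac1L\log W(V_B\mid X)+\frac1kH_{\omega,Q}(V_B\mid X)\le|B|\epsilon_k,\label{eq:prof1}\\
0&\le\frac1L\log p(V_B)+\frac1kH_{\omega,Q}(V_B).\label{eq:prof2}
\end{align}
If the $k$-blocks are independent with a fixed distribution, then the right side of~\eqref{eq:prof2} is also at most $|B|\epsilon_k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:edit}]
First suppose that there are finitely many states. Let $d=\max_\omega D_\omega$ and fill the unused slots with blanks. Then Corollary~\ref{cor:indep} applies. Write $f_\omega(Q,\cP)$ for the expression in braces in the definition of $C_k$.

For the upper bound, take any $P$, and let $\cP^*$ attain the first maximum in~\eqref{eq:gamma}. Call a block of $\cP^*$ \emph{named} if $W(V_B\mid X)>Mp(V_B)$. Let $S$ be the set of nonblank slots in named blocks. In the second maximum, use the blocks of $\cP^*$ that are not named, any $\cP\vdash S$, and singletons for the remaining blanks. A blank singleton satisfies $Mp(V_B)\ge Mw_\omega\ge1$ for large $M$. Therefore
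\[
\gamma_P\le\sum_{B\text{ named}}\log W(V_{B\cap S}\mid X)-\max_{\cP\vdash S}\sum_{B\in\cP}\log\big(Mp(V_B)\big).
\]
By Lemma~\ref{lem:profile} and the subadditivity of conditional entropy, with probability $1-o(1)$,
\[
\gamma_P/L\le\min_{\cP\vdash S}f_\omega(Q,\cP)+\epsilon_kD_\omega+o(1).
\]
The state is independent of $Q$, and~\eqref{eq:moment} controls the exceptional event. Taking expectations gives $C\le C_k+\epsilon_k\bE[D_\omega]$.

For the lower bound, let $Q$ and the sets $S_\omega$ attain the maxima in $C_k$, and draw the $k$-blocks independently from $Q$. Replace each read outside $S_\omega$ by a blank. The decoder can do this when given one bit per read, which is negligible by Lemma~\ref{lem:hint}. In the first maximum of~\eqref{eq:gamma}, use the block $S_\omega$ and blank singletons. In the second, deleting the blanks from a partition removes at most $d-|S_\omega|$ blocks and does not decrease any $p(V_B)$. Thus
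\[
\gamma_P\ge\log W(V_{S_\omega}\mid X)-\max_{\cP\vdash S_\omega}\sum_{B\in\cP}\log\big(Mp(V_B)\big)-O(1).
\]
Lemma~\ref{lem:profile}, which holds equally for the modified channel, and $\gamma_P\ge0$ give $C\ge C_k-\epsilon_k\bE[D_\omega]$.

With infinitely many states, keep a finite set of probability at least $1-\delta$, and let strands in other states produce no reads. This changes $C_k$ by at most $\delta\log|\Sigma|$. The original output can be simulated from the new output and the list of affected strands. So the mutual information changes by at most $\delta ML\log|\Sigma|+o(ML)$, and the upper bound follows from Fano's inequality. Conversely, the new output can be obtained from the original with one bit per read, and there are $O(M)$ reads with high probability. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tpc}]
The reduction to equal lengths follows~\cite{lr}, and the coding scheme follows~\cite{rvs}.

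Let $\mathsf C(m,l)$ be the maximal mutual information for $m$ unordered noisy fragments of length $l$. For $d=1$, formula~\eqref{eq:gamma} reads $\gamma_P=(\log[W(V\mid X)/p(V)]-\log m)^+$. Fix $\beta>0$. Corollary~\ref{cor:indep}, Lemma~\ref{lem:profile} with $k$ large, and~\eqref{eq:moment} show that
\begin{equation}\label{eq:equal}
\mathsf C(m,l)\le m\big[(\kappa l-\log n)^++o(\log n)\big],
\end{equation}
uniformly for $l\le\beta\log n$ and $n/\log^3n\le m\le n$. For $l\le\sqrt{\log n}$ this is immediate from $\mathsf C(m,l)\le ml\log|\Sigma|$.

Tell the decoder the cuts, the losses, and the original length of each received fragment. Let $m_l$ be the number of survivors of length $l$. The groups of different lengths are conditionally independent given the codeword, so the mutual information is at most $\bE\sum_l\mathsf C(m_l,l)$. We use~\eqref{eq:equal} where it applies, and $m_ll\log|\Sigma|$ elsewhere. The groups with $l\le\beta\log n$ and $m_l<n/\log^3n$ contribute $o(n)$.

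Let $K_n$ be the number of fragments. The overshoot of the last sampled length has mean at most $(n\bE[F_n^2])^{1/2}=o(n)$. Wald's identity thus gives $\bE[K_n]=(1+o(1))n/\bE[F_n]$. By the same identity, fragments longer than $\beta\log n$ have expected total length at most $\bE[K_n]\bE[F_n^2]/(\beta\log n)=O(n/\beta)$. The groups covered by~\eqref{eq:equal} contribute at most $nr_n+o(n)$. Letting $\beta\to\infty$ and applying Fano's inequality proves the converse.

For achievability, fix $k$ and draw the $k$-blocks of each codeword independently from a distribution with $I(X;V_1)\ge k\kappa$. Call a survivor of length $l$ \emph{useful} if $\kappa l>\log n$. Give the decoder a hint that marks the useful fragments. For each of them, the hint also gives its starting position, its original length, and the places where the $k$-blocks cut its read.

By Chebyshev's inequality, the number of useful fragments and their total length are, with high probability, within $o(n/\log n)$ and $o(n)$ of deterministic values $u_n$ and $v_n$. These satisfy $\kappa v_n-u_n\log n=nr_n$. The hint then has at most $u_n\log n+n\epsilon_k+o(n)$ bits. With it, the decoder sees $(v_n-o(n))/k$ complete blocks through a memoryless channel, at known positions that are independent of the codeword. Random coding therefore conveys $\kappa v_n-\delta n$ bits for any $\delta>0$. By Lemma~\ref{lem:hint}, removing the hint leaves rate $r_n-\epsilon_k-\delta-o(1)$. Let $k\to\infty$ and $\delta\to0$.
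\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lig}]
This is an NRC with $d=2$, in which each read consists of two pieces. Given the slots, the first reads are matched to the second reads by a uniform bijection. If $\cP\preceq\Pi$ links the two reads of exactly $j$ pairs, then $\nu(\cP)=(M/2-j)!/(M/2)!=M^{-j}2^{O(M)}$. So up to $O(M)$, the variable $\Gamma_P$ is a sum of $M/2$ independent terms $\gamma$, one for each pair. As in~\eqref{eq:moment}, $\bE[\gamma^2]=O(L^2)$. It remains to maximize $\bE[\gamma]/(2L)$.

For one strand, let $a_1$, $a_2$, and $b$ be the values of $\frac1L\log[W(V_B\mid X)/p(V_B)]$ for $B=\{1\}$, $\{2\}$, and $\{1,2\}$. From now on we omit errors that tend to zero in probability, uniformly in $P$. We have
\[
0\le a_s\le c_1,\qquad a_s\le b\le c_2,\qquad b\le a_1+a_2.
\]
Each inequality follows from~\eqref{eq:com}. For the bounds by $c_1$ and $c_2$, compare $p$ with the output distribution for uniform input and use the law of large numbers. For the others, compare $W(V_s\mid X)$ with $p(V_s)$, $W(V_2\mid X)$ with $p(V_2\mid V_1)$ and symmetrically, and $p(V_1,V_2)$ with $p(V_1)p(V_2)$.

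Divide both likelihoods in Definition~\ref{def:gamma} by the product of the conditional probabilities of all pieces given their strands. Once two reads are linked, the inequalities above show that it is best to link both of their strands. With sums over the four values $a$ and the two values $b$ of a pair,
\[
\gamma/L=\min\Big\{\alpha+\sum b,\ \sum a\Big\}-\min\Big\{\alpha+\sum(b\wedge\alpha),\ \sum(a\wedge\alpha)\Big\}=\max\{\gamma',\gamma''\},
\]
where
\begin{align*}
\gamma'&=\min\Big\{\sum(b-\alpha)^+,\ \sum a-\sum(b\wedge\alpha)-\alpha\Big\},\\
\gamma''&=\min\Big\{\alpha+\sum b-\sum(a\wedge\alpha),\ \sum(a-\alpha)^+\Big\}.
\end{align*}
The quantity $a_1+a_2-(b\wedge\alpha)$ is at most $2c_1-\alpha$ if $b>\alpha$, and at most $c_1$ otherwise. Hence $\gamma'\le g_j$, where $j$ is the number of strands in the pair with $b>\alpha$.

Suppose that $c_1\le\alpha$. Then $\gamma''\le0$, and $j$ is binomial with parameter $\lambda=\Pr(b>\alpha)$. This proves the upper bound. To attain it when $c_2>\alpha$, let $P$ be uniform on $\{0,1\}^L$ with probability $\lambda$. Otherwise, let it be uniform on a code of rate $c_1-o(1)$ that is reliable on the BSC. By~\eqref{eq:com}, mixing with fixed weights does not affect $a_1$, $a_2$, or $b$. A uniform strand has $a_1=a_2=c_1$ and $b=c_2$. A coded strand has $a_1=a_2=b=c_1$: these values are at most the code rate, and reliability forces equality~\cite{vh}. Thus $\gamma/L=g_j$. When $c_2\le\alpha$, the claimed capacity is zero and there is nothing more to prove.

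Suppose now that $c_1>\alpha$. Then $g_1\le g_2$, so the claimed capacity is $g_2/2$, and $\gamma'\le g_2$. We also have $\gamma''\le4(c_1-\alpha)\le4c_1-3\alpha$. If at most two values $a$ exceed $\alpha$, the second entry of $\gamma''$ is at most $2(c_2-\alpha)$. Otherwise its first entry is. So $\gamma''\le g_2$, and uniform strands attain $\gamma'=g_2$.
\end{proof}

\section{Discussion}\label{sec:disc}
Theorem~\ref{thm:main} requires the layout to be independent of the contents of the strands. Chimeras that form preferentially between similar strands violate this condition, and their effect on capacity remains open. The converse also uses the fact that the pool is unordered. It does not cover an arbitrary rearrangement of one long codeword, where the encoder knows the position of each part. Proposition~\ref{prop:entropy} makes no symmetry assumption and may help in that setting.

Our codes are random, and we make no claim about efficient decoding. It would be interesting to know for which layouts the successive decoding methods of~\cite{lr2,xw} attain capacity. Finally, Theorem~\ref{thm:lig} shows that joining strands before amplification can turn zero capacity into positive capacity. This suggests treating the layout itself as a design choice.

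\appendices
\section{Omitted proofs}\label{app}
The following standard lemma says that a short hint has little effect on the size of a code.

\begin{lemma}\label{lem:hint}
Suppose that a code with $m$ messages has error probability at most $\epsilon$ when the decoder also receives a hint with at most $2^s$ possible values. For every $\delta>0$, there is a code with $\lceil\delta2^{-s}m\rceil$ messages and error probability at most $\epsilon+\delta$ without the hint.
\end{lemma}
\begin{proof}
Trying every hint produces a list of at most $2^s$ messages, which contains the transmitted one with probability at least $1-\epsilon$. Choose $m'=\lceil\delta2^{-s}m\rceil$ of the original messages independently and uniformly, and decode to the unique chosen message in the list. Another chosen message lies in the list with probability at most $(m'-1)2^s/m\le\delta$.
\end{proof}

We finish with the likelihood estimates used in Section~\ref{sec:appl}.

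\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Condition on $\omega$. Cut each read into the segments produced by the consecutive $k$-blocks of $X$, and let $\tilde V_B$ denote the reads in $B$ together with these cuts. Let $\tilde p_{\omega,Q}$ be the distribution of $\tilde V_B$ when the blocks are independent with distribution $Q$. An incomplete last block, taken to be uniform under $\tilde p_{\omega,Q}$, changes the logarithms below by $O(1)$.

Given $X$, the outputs of different blocks are independent. Chebyshev's inequality gives, in probability,
\begin{align*}
\frac1L\log\Pr(\tilde V_B\mid X,\omega)&=-\frac1kH_{\omega,Q}(V_B\mid X)+o(1),\\
\frac1L\log\tilde p_{\omega,Q}(\tilde V_B)&=-\frac1kH_{\omega,Q}(V_B)+o(1).
\end{align*}
This is uniform in $X$, because $\sum_v\mu(v)\log^2\mu(v)$ is bounded over all distributions $\mu$ on a fixed finite set.

The lower bound in~\eqref{eq:prof1} follows from $W(V_B\mid X)\ge w_\omega\Pr(\tilde V_B\mid X,\omega)$. For~\eqref{eq:prof2}, let $q$ be the average of the distributions of the reads under independent blocks, taken over the polynomially many pairs $(\omega,Q)$. Then $q(V_B)\ge L^{-O(1)}\tilde p_{\omega,Q}(\tilde V_B)$. By~\eqref{eq:com}, $p(V_B)\ge q(V_B)/L$ with probability $1-o(1)$, which proves~\eqref{eq:prof2}.

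For the upper bounds, note that a value of $V_B$ can be cut into segments in at most $2^{|B|\epsilon_kL+O(1)}$ ways. Dividing $W(V_B\mid X)$ or $p(V_B)$ by this number gives a measure of mass at most one on the values of $\tilde V_B$. Use~\eqref{eq:com} to compare the first measure with the distribution of $\tilde V_B$ given $(X,\omega)$. This proves the upper bound in~\eqref{eq:prof1}. If the blocks are independent with distribution $Q_0$, compare the second measure with $\tilde p_{\omega,Q_0}$, which is then the distribution of $\tilde V_B$ given $\omega$. The law of large numbers and $Q\to Q_0$ prove the last claim.
\end{proof}
\end{document}
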